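\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bas}{{\mathrm{bas}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\sm}{\setminus}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\size}{\operatorname{size}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Mating with the basilica by length and area]
{Mating non-renormalizable quadratics with the basilica by length and area}
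\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aspenberg and Yampolsky that a
non-renormalizable quadratic polynomial outside the $1/2$-limb of $\MM$, all of
whose cycles are repelling, has a unique conformal mating with the basilica. The
proof makes no use of parameter space. One length--area estimate shows that
Thurston's pullback iteration for the topological mating converges, and that its
limit does not depend on the starting point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The definition of mating}
Mating, due to Douady and Hubbard \cite{Do}, builds a map of the sphere out of two
polynomials. Let $f_i(z)=z^2+c_i$, $i=1,2$, have connected and locally connected
filled Julia sets $K_i$. Write $\gamma_i(\theta)$ for the landing point of the
external ray of angle $\theta\in\R/\Z$. The two polynomials induce a self-map $F$ of
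\[
X=(K_1\sqcup K_2)/(\gamma_1(\theta)\sim\gamma_2(-\theta)),
\]
which is called the \emph{topological mating} when $X$ is a sphere. A
\emph{conformal mating} is a rational map of the form $\psi\circ F\circ\psi^{-1}$,
where $\psi:X\to\hat\C$ is a homeomorphism, conformal on the interiors of $K_1$ and
$K_2$.

There is a second description of $X$. Add a circle at infinity to each dynamical
plane, and glue the two circles by $\theta\mapsto-\theta$. On the resulting sphere
$\Omega$ the polynomials define the \emph{formal mating}. The ray of $f_1$ of angle
$\theta$ and the ray of $f_2$ of angle $-\theta$ join up to a closed arc
$L(\theta)\subset\Omega$ with ends $\gamma_1(\theta)$ and $\gamma_2(-\theta)$.
\emph{Ray equivalence} is the equivalence relation generated by these arcs, and $X$
is the space of its classes. We denote the projection by $\pi:\Omega\to X$.

\subsection{Earlier work and the Main Theorem}
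Matings of critically finite quadratics were constructed by Rees, Tan Lei and
Shishikura \cite{Re,Tan,Sh} from Thurston's characterization of rational maps.
Yampolsky and Zakeri \cite{YZ} mated Siegel polynomials of bounded type. Luo
\cite{Lu} proposed to mate Yoccoz polynomials with starlike ones, such as the
\emph{basilica} $f_\bas(z)=z^2-1$, using a puzzle made of chains of Fatou
components. Aspenberg and Yampolsky \cite{AY} carried out this plan for the
basilica. With $f_c(z)=z^2+c$, and $\MM$ the Mandelbrot set, their result reads as
follows.

\begin{Main}
Let $c\in\MM$ lie outside the $1/2$-limb. If $f_c$ is non-renormalizable and all
its cycles in $\C$ are repelling, then $f_c$ and $f_\bas$ have a conformal mating,
and any two such matings are M\"obius conjugate.
\end{Main}

The proof in \cite{AY} locates the mating in the family $a/(z^2+2z)$. It classifies
the capture components, lands parameter rays by parabolic bifurcation theory, and
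builds wakes and a parapuzzle. It then runs a tableau argument with degenerate
annuli, and transfers the result to the parameter plane by holomorphic motions.
Dudko \cite{Du} described the whole family and treated many renormalizable
parameters, again by way of parameter rays and the parapuzzle. Yang \cite{Ya} mated
the basilica with Siegel polynomials of bounded type.

The proof below stays on the sphere $X$. It uses no parameter plane, no tableaux
and no quasiconformal maps. We pull back a complex structure by the iterates of
$F$, and study the uniformizing maps $\psi_n:X\to\hat\C$. Let $W$ run over the
pullbacks of a small disk, let $d_W$ be the degree with which $W$ covers that disk,
and let $D_W\subset W$ be the preimage of a smaller concentric disk. We prove that
\[
\sum_{W\text{ of order}\,\le n}\frac{\size(\psi_n(D_W))^2}{d_W}\le C,
\qquad\text{while}\qquad
\sum_{W:\;x\in \inter D_W}\frac1{d_W}=\infty
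\]
for any point $x$ of the Julia set and a suitable disk. These two facts make the
sequence $\psi_n$ equicontinuous, and they force all limits of all such sequences
to agree. Existence and uniqueness follow together.

The main step is the a priori bound of Proposition \ref{bound}, which takes the
place of the analysis in parameter space. The puzzle graph meets the Julia set only
at preimages of two fixed points. By self-similarity, each fixed point can be
bypassed in arbitrarily many disjoint ways, and one of the bypasses must be short.

Besides classical facts we use Moore's theorem, Yoccoz' theorem in the dynamical
plane of the polynomial $f_c$, and the known critically finite case. The last two
are also inputs of \cite{AY}. All three are stated in \S\ref{basic}.

Several ideas are borrowed. The puzzle is that of \cite{Lu,AY}, drawn on $X$.
Counting children goes back to Branner--Hubbard \cite{BH} and Yoccoz (see
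\cite{Mi1}, and \cite{KL} for children of pieces in place of annuli). Milnor
\cite{Mi3} proposed running Thurston's iteration without critical finiteness, with
matings as an example; see \cite{RL,Ju} for convergence results in other settings.
Kahn \cite{Ka} derived rigidity of Yoccoz polynomials from removability, and also
exploited self-similarity at the fixed point. Our Lemma \ref{rigid} is an argument
on lines in the manner of Jones and Smirnov \cite{JS}. For critically finite
hyperbolic maps, Park \cite{Pa} obtained conformal energy bounds from invariant
graphs of zero entropy, a phenomenon related to Proposition \ref{bound}.

\section{Basic properties of $f_\bas$, $f_c$ and $F$}\label{basic}

Throughout, $c$ is as in the Main Theorem, $f_1=f_c$ and $f_2=f_\bas$. Their Julia
sets are $J_c$ and $J_\bas$. A \emph{preimage} of a point means a preimage under
some iterate, possibly the identity.

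\subsection{The basilica}
The map $f_\bas$ is hyperbolic, $K_\bas$ is locally connected, and
$\inter K_\bas$ is the basin of the cycle $\{0,-1\}$. The components of this basin
are called \emph{bubbles}. The invariant interval $[-1,0]$ meets $J_\bas$ only at
the fixed point $\alpha_\bas$, whose external angles are $1/3$ and $2/3$.

Every biaccessible point is a preimage of $\alpha_\bas$. Indeed, two of its rays
are eventually mapped to opposite closed half-planes. The point is then real, and
interior to the interval $K_\bas\cap\R$, so it eventually enters $[-1,0]$.

Any two points $z,w\in K_\bas$ are joined by a unique \emph{regulated arc}
$[z,w]\subset K_\bas$, that is, an arc which meets the closure of each bubble
within two closed internal rays. A connected finite union of regulated arcs is a
finite tree. An interior point of a regulated arc which lies in $J_\bas$ is
biaccessible. If $0$ is not interior to $[z,w]$, then
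$f_\bas([z,w])=[f_\bas(z),f_\bas(w)]$. For these facts see \cite{DH1,Za}.

\subsection{The polynomial $f_c$}
Let $\alpha_c$ be the dividing fixed point of $f_c$, and let
$\theta_1,\dots,\theta_q$ be its external angles. The \emph{Yoccoz pieces} of depth
$n$ are cut out by the rays landing on $f_c^{-n}(\alpha_c)$ and the $n$-th preimage
of a fixed equipotential.

\begin{Thm}[Yoccoz; see {\cite{Hu}, \cite[\S1]{Mi1}, \cite[\S1.2]{Ka}}]\label{yoccoz}
The set $K_c=J_c$ is locally connected, and the diameters of the Yoccoz pieces of
depth $n$ tend to $0$. In particular, two distinct points of $J_c$ which are not
preimages of $\alpha_c$ are separated by a pair of rays landing at a common
preimage of $\alpha_c$.
\end{Thm}

\begin{Thm}[\cite{Re,Tan,Sh}; \cite{DH2}]\label{pcf}
Two critically finite quadratic polynomials which are not in conjugate limbs of
$\MM$ have a conformal mating. Two critically finite rational maps, other than
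Latt\`es maps, which are conjugate by an orientation preserving homeomorphism are
M\"obius conjugate.
\end{Thm}

A mating with the basilica has a periodic critical point, so it is not a Latt\`es
map. Theorem \ref{pcf} therefore settles the critically finite case. As in
\cite{AY}, \emph{we assume from now on that the critical orbit of $f_c$ is
infinite.}

\subsection{The topological mating}

\begin{Thm}[Moore \cite{Mo}; see {\cite[\S2.4]{PM}}]
If a closed equivalence relation on a $2$-sphere has more than one class, and each
class is connected and has connected complement, then the quotient is a
$2$-sphere. The projection is a uniform limit of homeomorphisms.
\end{Thm}

\begin{Prop}\label{model}
Each ray class is either a point of $\inter K_\bas$, or a union of arcs $L(\theta)$
which share one end and are otherwise disjoint. The space $X$ is a sphere, and $F$
is a branched covering of degree two. Its critical points are the projections $o$
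of $0\in K_\bas$ and $\omega$ of $0\in J_c$.
\end{Prop}

\begin{proof}
Since $c$ is outside the $1/2$-limb, the rays of $f_c$ of angles $1/3$ and $2/3$
land at different points. Each lands alone, because rays landing at the same
periodic point have the same period (see \cite{Mi2}). The critical orbit is
infinite, so all preimages of these two rays land alone as well. Thus an arc
$L(\theta)$ which shares its end in $J_\bas$ with another arc does not share its
end in $J_c$. This gives the description of the classes.

Each class is compact and contractible, so it does not separate $\Omega$. Two
distinct points are equivalent exactly when they lie on arcs $L(\theta)$,
$L(\theta')$ which meet. Since $L(\theta)$ depends continuously on $\theta$, the
relation is closed. By Moore's theorem $X$ is a sphere.

The formal mating maps classes onto classes, and its fibers are the orbits of the
involution given by $z\mapsto-z$ in both planes. Hence the fibers of $F$ are the
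orbits of the induced involution of $X$. An invariant class other than $o$ contains
arcs $L(\theta)$ and $L(\theta+1/2)$. Their common end satisfies $z=-z$, so the
class is $\omega$. Thus $F$ is a double covering from $X\sm\{o,\omega\}$ to
$X\sm\{F(o),F(\omega)\}$.
\end{proof}

We orient $X$ so that $\pi$ has degree one. We also fix an arbitrary homeomorphism
of $X$ with the round sphere; diameters and \emph{disks} in $X$ refer to this
metric. Put
\[
\FF=\pi(\inter K_\bas),\qquad J=X\sm\FF=\pi(J_c),\qquad
\alpha=\pi(\alpha_c),\qquad p=\pi(\alpha_\bas).
\]
The set $\FF$ is open and dense, and carries the complex structure of
$\inter K_\bas$. The points $\alpha$ and $p$ are fixed. The orbit of $\omega$ is
infinite, since $\pi$ is at most two-to-one on $J_c$.

Let $b$ be the B\"ottcher coordinate of $F^2$, mapping the component of $\FF$ which
contains $o$ onto $\D$. Set
\[
\Delta=\{|b|<1/2\},\qquad T=\Delta\cup F(\Delta),\qquad T_n=F^{-n}(T).
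\]
Then $F(T)\subset T$, and the open sets $T_n$ increase to $\FF$.

\section{Bubble rays}

The points $z_i=\gamma_2(-\theta_i)\in J_\bas$ are permuted by $f_\bas$. The
regulated arcs $[0,z_i]$ are the axes of the bubble rays of \cite{AY}. Define
\[
H=[-1,0]\cup[0,z_1]\cup\dots\cup[0,z_q],\qquad \Gamma=\pi(H).
\]
In $X$ these rays land together at $\alpha$ by construction.

\begin{Lem}\label{graph}
Each $f_\bas^{-n}(H)$ is a connected finite graph. The set $\Gamma$ is a connected
finite graph with $F(\Gamma)\subset\Gamma$. It meets $J$ at $\alpha$ and in a set
of preimages of $p$ which can accumulate only at $\alpha$.
\end{Lem}

\begin{proof}
For every $z\in K_\bas$ we have
\begin{equation}\label{arc}
f_\bas([0,z])=[-1,f_\bas(z)]\subset[-1,0]\cup[0,f_\bas(z)].
\end{equation}
So $f_\bas(H)\subset H$. The graphs $f_\bas^{-n}(H)$ thus all contain the critical
value $-1$, and are connected by induction.

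An interior point $y\in J_\bas$ of $[0,z_i]$ is biaccessible, so
$f_\bas^n(y)=\alpha_\bas$ for some $n$. By \eqref{arc},
$f_\bas^n([0,y])\subset[-1,0]$. Hence $[0,y]\cap J_\bas$ is a finite set of
preimages of $\alpha_\bas$. Finally, by Proposition \ref{model}, $\pi$ sends all
the $z_i$ to $\alpha$ and is otherwise injective on $H$.
\end{proof}

\section{A puzzle partition for $F$}

\subsection{Puzzle pieces}
The sets $S_n=F^{-n}(\Gamma\cup\overline T)$ increase with $n$. A \emph{piece of
depth $n$} is a component of $X\sm S_n$. There are finitely many pieces of each
depth, and any two pieces are nested or disjoint. A piece of depth $n+1$ is mapped
onto a piece of depth $n$, with degree two if it contains $\omega$, and
homeomorphically otherwise. Since $S_0$ is connected and contains $F(o)$, all
pieces are simply connected. Their boundaries are therefore connected subgraphs of
$F^{-n}(\Gamma\cup\partial T)$. The set $J\cap S_n$ consists of preimages of
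$\alpha$ and $p$.

\begin{Lem}\label{shrink}
The largest diameter $\delta_n$ of a piece of depth $n$ tends to $0$.
\end{Lem}

\begin{proof}
Otherwise there are nested pieces $P_n$ of depth $n$ such that
$\bigcap\overline{P_n}$ is a non-degenerate continuum. It misses every $T_n$, so it
lies in $J$. Being uncountable, it contains distinct points $\pi(x)$, $\pi(y)$,
with $x,y\in J_c$, which lie in no $S_n$. These points belong to every $P_n$.

By Theorem \ref{yoccoz}, $x$ and $y$ are separated by two rays, of angles $\theta$
and $\theta'$, which land together on some $f_c^{-n}(\alpha_c)$. Join the other
ends of $L(\theta)$ and $L(\theta')$ by an arc in $f_\bas^{-n}(H)$. We obtain a
Jordan curve in $\Omega$ which separates $x$ from $y$ and projects into $S_n$. But
$\pi^{-1}(P_n)$ contains $x$ and $y$, misses this curve, and is connected because
the fibers of $\pi$ are. This is a contradiction.
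\end{proof}

\subsection{Inverse branches}
A \emph{branch of $F^{-k}$} on an open set $U$ is a continuous map $g:U\to X$ with
$F^k\circ g=\mathrm{id}$.

\begin{Lem}\label{branch}
Suppose that the closure of the orbit of $x\in J$ misses $\omega$, and let $y$ be a
limit point of the sequence $F^k(x)$. There is a disk $U\ni y$ such that, whenever
$F^k(x)\in U$, some branch $g$ of $F^{-k}$ on $U$ sends $F^k(x)$ to $x$. Moreover,
$\diam g(U)\le2\delta_k$.
\end{Lem}

\begin{proof}
Choose $\varepsilon>0$ so that the disks of radius $\varepsilon$ about the points
$F^j(x)$, $j\ge1$, contain no critical value. Choose $m$ with
$2\delta_m<\varepsilon$. The closures of the pieces of depth $m$ which have $y$ in
their closure form a neighborhood $N$ of $y$. Take $U\subset N$.

Suppose that $F^j(x)$, $j\geq 1$, lies in a union of closed pieces of depth
$n\ge m$ with a common point. This union is contained in the $\varepsilon$-disk
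about $F^j(x)$. So it lifts homeomorphically to a union of the same kind, of depth
$n+1$, containing $F^{j-1}(x)$. Apply this $k$ times, starting with $N$.
\end{proof}

\begin{Cor}\label{local}
For $s\in\{\alpha,p\}$ there are a disk $U_s\ni s$ and a branch $g_s:U_s\to U_s$ of
some $F^{-k}$ such that $g_s(s)=s$ and $g_s^j\to s$ uniformly. In each edge of
$\Gamma$ at $s$ there is an arc $e\subset U_s$, from $s$ to a point of $\FF$, with
$g_s(e)\subset e$. For $s=p$ we may assume that $e\sm\{p\}\subset\FF$.
\end{Cor}

\begin{proof}
The map $F$ is a local homeomorphism at $s$, so it permutes the germs of edges
there. Apply Lemma \ref{branch} with $x=y=s$ and with a large $k$ for which $F^k$
fixes each germ. For a short initial arc $e$ of an edge, $g_s(e)$ is an initial arc
of the same edge. It cannot contain $e$, since $g_s^j\to s$. The rest follows from
Lemma \ref{graph}.
\end{proof}

We call the arcs $e$ the \emph{spokes} at $s$, and their ends in $\FF$ the
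\emph{tips} at $s$.

\subsection{Degrees of pullbacks}

\begin{Def}
A \emph{window} is a pair of concentric disks $D\subset U$, with $D$ closed, $U$
open, and $\overline U\cap T=\emptyset$. We allow only rational radii, and centers
in a fixed countable dense set, so there are countably many windows.

A \emph{pullback of order $k\ge0$} of the window is a component $W$ of $F^{-k}(U)$;
pullbacks of different orders are counted separately. Its \emph{degree} $d_W$ is
the degree of $F^k:W\to U$, and its \emph{core} is $D_W=W\cap F^{-k}(D)$. The core
is a finite union of continua. The window \emph{serves} a point $x$ if
\[
\sum_{W:\;x\in\inter D_W}\frac1{d_W}=\infty .
\]
\end{Def}

\begin{Prop}\label{diverge}
Every point of $J$ is served by some window.
\end{Prop}

Since $\omega$ has an infinite orbit, it lies in a piece $V_n$ of each depth $n$.
When a piece is pulled back along an orbit, the degree doubles each time the
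pulled-back piece contains $\omega$. We then say that the pullback \emph{branches}.
A piece of depth at least $n$ which contains $\omega$ lies in $V_n$. Hence:
\begin{equation}\label{obs}
\text{a pullback of $V_n$ can branch only at times when the orbit is in $V_n$.}
\end{equation}
Call $V_{n+k}$, $k\ge1$, a \emph{child} of $V_n$ if $F^k$ maps it onto $V_n$ with
degree two. A child determines its parent, which is the first of its forward images
to contain $\omega$.

\begin{Lem}\label{children}
If $\omega$ is recurrent, then every $V_n$ has at least two children.
\end{Lem}

\begin{proof}
Let $k$ be the first return time of $\omega$ to $V_n$. By \eqref{obs}, $V_{n+k}$ is
a child. Write $G=F^k:V_{n+k}\to V_n$.

The $G$-orbit of $\omega$ must leave $V_{n+k}$. Suppose not. If this orbit lies in
$V_{n+lk}$, then it lies in $G^{-1}(V_{n+lk})$, which equals $V_{n+(l+1)k}$ because
$G(\omega)\in V_{n+lk}$. By induction and Lemma \ref{shrink} we get
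$G(\omega)=\omega$, which is false.

Let $i\ge1$ be least with $G^i(\omega)\notin V_{n+k}$, and let $t>ik$ be the next
time at which $F^t(\omega)\in V_n$. Pull $V_n$ back along
$\omega,\dots,F^t(\omega)$, and let $Q\ni G^i(\omega)$ be the piece obtained at
time $ik$. Then $Q\cap V_{n+k}=\emptyset$. For otherwise $Q\supsetneq V_{n+k}$, and
$\omega$ would return to $V_n$ at the time $t-ik<k$.

The pieces $F^j(V_{n+k})$, $0<j<k$, miss $V_n$. So by \eqref{obs} our pullback can
branch only at the times $lk$, $0\le l\le i$. Branching at such a time with $l\ge1$
would give $G^{i-l}(\omega)\in Q\cap V_{n+k}$. Hence $V_{n+t}$ is a second child.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diverge}]
Suppose first that the orbit of $x\in J$ does not accumulate at $\omega$. A window
which serves $F(x)$ also serves $x$, so we may assume that the closure of the orbit
misses $\omega$. Lemma \ref{branch} then gives a window with infinitely many
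pullbacks of degree one around $x$.

Now let the orbit accumulate at $\omega$. It is then infinite, and misses every
$S_n$. Fix $a\ge1$ with $\overline{V_a}\subset V_0$. If $\omega$ is not recurrent,
take $a$ so large that $\omega$ never returns to $V_a$. Let $k_0<k_1<\cdots$ be the
times at which $x$ visits $V_a$. Let $\mu_i$ and $\nu_i$ be the degrees of the
pullbacks of $V_a$ and of $V_0$, respectively, along $x,\dots,F^{k_i}(x)$.

We claim that $\sum1/\mu_i=\infty$. If $\omega$ is not recurrent, then every
$\mu_i$ equals $1$. If it is recurrent, then by Lemma \ref{children} the piece
$V_a$ has at least $2^j$ descendants of generation $j$, each covering $V_a$ with
degree $2^j$. For such a descendant $V_n$, let $t_n$ be the first time at which $x$
enters $V_n$. By \eqref{obs}, the pullback of $V_n$ from time $t_n$ does not
branch. So $t_n+n-a$ is one of the times $k_i$, and $\mu_i=2^j$. These times
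increase strictly with $n$. Each generation thus contributes at least $1$ to the
sum, which proves the claim.

Next, $\nu_{i+a}\le4^a\mu_i$. To see this, pull $V_0$ back from time
$k_{i+a}\ge k_i+a$. At times before $k_i$ the piece obtained lies in the pullback
of $V_a$ from time $k_i$. At a time in $[k_i,k_{i+a})$ it can contain $\omega$ only
if its depth is less than $a$, or if the orbit is in $V_a$. There are at most $2a$
such times.

Hence $\sum1/\nu_i=\infty$. Choose finitely many windows with $U\subset V_0$ whose
disks $\inter D$ cover $\overline{V_a}$. For each $i$, one of them has a pullback
$W$ of order $k_i$ with $x\in\inter D_W$ and $d_W\le\nu_i$. So one of them serves
$x$.
\end{proof}

\section{Length--area lemmas}

\subsection{The pullback iteration}
A \emph{chart} is a homeomorphism $\psi:X\to\hat\C$ which is conformal on $T$ and
is normalized by
\[
\psi=1/b+O(b)\quad\text{at }o.
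\]
Charts exist: $\overline T$ consists of two disjoint, coherently oriented, closed
Jordan domains, and conformal embeddings of these extend over the complementary
annulus. By Koebe's theorem, every chart satisfies
\begin{equation}\label{koebe}
|\psi|\le4\quad\text{on }X\sm\Delta.
\end{equation}

Fix any chart $\psi_0$. By the Uniformization Theorem there is a unique sequence of
charts $\psi_n$ for which the maps
\[
R_n=\psi_n\circ F\circ\psi_{n+1}^{-1}
\]
are rational. Let $X_n$ be $X$ with the complex structure given by $\psi_n$. Then
$F:X_{n+1}\to X_n$ is holomorphic, and on $T_n$ the structure of $X_n$ is that of
$\FF$. Constants below may depend on $\psi_0$.

\subsection{A bound for distances}
A Borel conformal metric $\rho$ on an open set $U\subset X_n$ is \emph{tame} if,
near each point of $U\cap T_n$, its square is a finite sum $\sum|\varphi_j|^2$ with
holomorphic $1$-forms $\varphi_j$. In a local coordinate there, $\rho^2$ satisfies
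the sub-mean value inequality.

Let $\tau(x)$ be the least $k$ with $x\in T_k$, and put $\tau=\infty$ on $J$. For a
parameter $\lambda\in(0,1)$ define the weighted area
\[
\|\rho\|_n^2=\int_U\lambda^{\min(\tau,n)}\rho^2 .
\]
The weight will allow us to sum over all orders in Proposition \ref{sum}.

\begin{Def}
A \emph{triple} $(x,y;U)$ consists of a connected open set $U\subset X$ and two
points $x,y\in U\cap\FF$. We set
\[
r_n(x,y;U)=\sup\{\dist_\rho(x,y):\ \rho\text{ tame on }U\subset X_n,\ \|\rho\|_n\le1\},
\]
where the distance is measured along paths in $U$. The triple is \emph{basic} if
$U=U_s$ for some $s\in\{\alpha,p\}$, and $x,y$ are tips at $s$.
\end{Def}

The quantity $r_n$ satisfies the triangle inequality, and does not increase when
$U$ is enlarged. It also obeys the following rules.

\begin{Lem}\label{rules}
Let $(x,y;U)$ be a triple.
\begin{itemize}
\item[(a)] If $x,y\in T_n$, then $r_n(x,y;U)<\infty$. If $x$ and $y$ are joined by
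a path in $U\cap\FF$, then $r_n(x,y;U)=O(1)$ as $n\to\infty$.
\item[(b)] If $g$ is a branch of $F^{-k}$ on $U$ and $n\ge k$, then
\[
r_n(g(x),g(y);g(U))\le\lambda^{-k/2}\,r_{n-k}(x,y;U).
\]
\item[(c)] If $(x_i,y_i;Y_i)$, $1\le i\le l$, are triples with pairwise disjoint
$Y_i\subset U$, then
\[
r_n(x,y;U)\le\frac{\max_i r_n(x_i,y_i;Y_i)}{\sqrt l}
+\sum_{i}\bigl(r_n(x,x_i;U)+r_n(y_i,y;U)\bigr).
\]
\end{itemize}
\end{Lem}

\begin{proof}
(a) On $T_j$ the weight is at least $\lambda^j$. By the sub-mean value inequality,
tame metrics with $\|\rho\|_n\le1$ are bounded on each compact subset of
$U\cap T_j$, uniformly in $n\ge j$. This proves the second claim. For the first,
apply this bound on small closed coordinate disks about $x$ and $y$. The extremal
distance between these disks in $U\subset X_n$ is finite, and the weight is at
least $\lambda^n$ everywhere.

(b) If $\rho$ is tame on $g(U)\subset X_n$, then $g^*\rho$ is tame on
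$U\subset X_{n-k}$. Since $\tau\circ g\le\tau+k$, we have
$\|g^*\rho\|_{n-k}^2\le\lambda^{-k}\|\rho\|_n^2$.

(c) Given $\rho$, one of the $Y_i$ carries at most the fraction $1/l$ of the
weighted area. Travel from $x$ to $y$ through that $Y_i$.
\end{proof}

\begin{Lem}\label{chain}
For every triple $(x,y;U)$ there is a chain $x=x_0,x_1,\dots,x_m=y$ in $U\cap\FF$,
each link $(x_{i-1},x_i)$ of which is of one of two kinds:
\begin{itemize}
\item its two points are joined by a path in $U\cap\FF$;
\item it is the image of a pair of tips at $s\in\{\alpha,p\}$ under a branch
$g:U_s\to U$ of some $F^{-k}$.
\end{itemize}
If $x$ and $y$ are joined by an arc in $U\cap\Gamma\sm\{\alpha\}$, then no link
with $s=\alpha$ is needed.
\end{Lem}

\begin{proof}
Join $x$ to $y$ by a path in $U$. For large $n$ we have $x,y\in T_n$, and by Lemma
\ref{shrink} the pieces of depth $n$ which meet the path have closures in $U$.
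Rerouting the path along their boundaries, we get an arc $\sigma\subset U\cap S_n$
from $x$ to $y$. In the situation of the last sentence of the lemma, we let
$\sigma$ be the given arc instead, and put $n=0$.

Let $z\in\sigma\cap J$, and choose $k\ge n$ with $s=F^k(z)\in\{\alpha,p\}$. Near
$z$ the map $F^k$ is a homeomorphism, and it sends $\sigma$ into $\Gamma$. Let $g$
be a high iterate of $g_s$ followed by the local inverse of $F^k$. Then $g(U_s)$ is
an arbitrarily small neighborhood of $z$, and the images under $g$ of two spokes
form a subarc of $\sigma$ around $z$. The ends of this subarc make a link of the
second kind.

Cut out such subarcs around the finitely many points of
$\sigma\cap F^{-n}(\alpha)$. By Lemma \ref{graph}, what remains of $\sigma$ meets
$J$ in finitely many preimages of $p$. Cut out subarcs around these as well. The
remaining arcs lie in $U\cap\FF$.
\end{proof}

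\begin{Prop}[{\bf A priori bound}]\label{bound}
There is $\lambda\in(0,1)$ such that $r_n(x,y;U)=O(1)$ as $n\to\infty$, for every
triple.
\end{Prop}

\begin{proof}
Let $T_{n_0}$ contain all the tips. Let $M_n$ be the maximum of $r_j$ over the
finitely many basic triples and over $n_0\le j\le n$. It is finite and
non-decreasing in $n$. By Lemmas \ref{chain} and \ref{rules}(a,b), each triple
satisfies
\begin{equation}\label{dom}
r_n(x,y;U)\le K\lambda^{-K}M_n+O(1)\qquad(n\to\infty),
\end{equation}
where $K$ depends on the triple but not on $\lambda$. So it suffices to find a
$\lambda$ for which $M_n$ is bounded.

Suppose that $M_n\to\infty$ for every $\lambda$, and put
\[
\kappa(x,y;U)=\limsup_{\lambda\to1}\ \limsup_{n\to\infty}\ \frac{r_n(x,y;U)}{M_n}.
\]
By \eqref{dom}, $\kappa$ is finite. Like $r_n$, it satisfies the triangle
inequality and rule (c), and does not increase when $U$ is enlarged. By (a) it
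vanishes on links of the first kind, and by (b) it does not increase under inverse
branches. For each $\lambda$ there are infinitely many $n$ for which $M_n$ is the
value of $r_n$ on a basic triple. Hence $\kappa=1$ on some basic triple. We reach a
contradiction by showing that $\kappa=0$ on all of them.

Let $(x,y;U_s)$ be basic. Choose a connected open set $Y\ni x,y$ with
$\overline Y\subset U_s\sm\{s\}$. The compact sets $g_s^j(\overline Y)$ miss $s$
and converge to it. So for any $l$ there are $l$ pairwise disjoint sets
$g_s^{j_i}(Y)$. With $x_i=g_s^{j_i}(x)$ and $y_i=g_s^{j_i}(y)$, rule (c) gives
\begin{equation}\label{bypass}
\kappa(x,y;U_s)\le\frac{\kappa(x,y;Y)}{\sqrt l}
+\sum_{i=1}^l\bigl(\kappa(x,x_i;U_s)+\kappa(y_i,y;U_s)\bigr).
\end{equation}
The points $x$ and $x_i$ are joined by a subarc of a spoke which avoids $s$, and so
are $y_i$ and $y$.

If $s=p$, these subarcs lie in $\FF$, and the sum in \eqref{bypass} is zero.
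Letting $l\to\infty$, we see that $\kappa$ vanishes on the basic triples at $p$. It
therefore vanishes on all links with $s=p$.

If $s=\alpha$, the sum in \eqref{bypass} is now zero by the last sentence of Lemma
\ref{chain}. Letting $l\to\infty$ again, we see that $\kappa$ vanishes on the basic
triples at $\alpha$.
\end{proof}

We fix this $\lambda$ from now on.

\begin{Cor}\label{annulus}
Let $A\subset X$ be the complement of two disjoint closed Jordan domains. There is
a constant $C_A$ such that, for all $n\ge0$ and all tame $\rho$ on $A\subset X_n$,
\[
\inf_\gamma\int_\gamma\rho\le C_A\|\rho\|_n ,
\]
where $\gamma$ runs over the closed curves winding once around $A$. In particular,
the modulus of $\psi_n(A)$ is at least $C_A^{-2}$.
\end{Cor}

\begin{proof}
Identify $A$ with $S^1\times(0,1)$, and write it as the union of two sectors
$U_1,U_2$ whose intersection has two components. Pick $x,y\in\FF$, one in each
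component. A path from $x$ to $y$ in $U_1$ and a path back in $U_2$ form a curve
$\gamma$. So for large $n$ the inequality follows from Proposition \ref{bound}. For
each of the finitely many remaining $n$, the curves $\gamma$ have finite extremal
length and the weight is at least $\lambda^n$. The last claim holds because the
flat extremal metric of $A$ is tame and the weight is at most $1$.
\end{proof}

\subsection{Sizes of pullbacks}
For a compact set $E\subset\C$, let $\size(E)$ be the larger of the Lebesgue
measures of its projections $\Re E$ and $\Im E$. A connected subset of $E$ has
diameter at most $2\size(E)$.

\begin{Prop}\label{sum}
For each window there is a constant $C$ such that, for all $n$,
\[
\sum_{W\text{ of order}\,\le n}\frac{\size(\psi_n(D_W))^2}{d_W}\le C.
\]
\end{Prop}

\begin{proof}
Let $A=U\sm D$, and fix $k\le n$. A pullback $W$ of order $k$ misses $T$, so
$\psi_n(W)$ is bounded. Define metrics on $A\subset X_{n-k}$ by
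\[
\rho_W^2=\sum_g|d(\psi_n\circ g)|^2,\qquad
\rho_k^2=\sum_{W\text{ of order }k}\rho_W^2,
\]
where $g$ runs over the $d_W$ local branches of $F^{-k}$ with values in $W$. We set
them equal to zero at the critical values of $F^k$ in $A$. These are finite in
number and lie in $J$, so $\rho_k$ is tame.

Let $\gamma$ be a rectifiable closed curve winding once around $A$. Follow a
horizontal or vertical line from a point of $\psi_n(D_W)$ until it leaves
$\psi_n(W)$. Under $F^k\circ\psi_n^{-1}$ this segment becomes a path from $D$ to
$\partial U$, which must meet $\gamma$. So the projections of $\psi_n(D_W)$ are
contained in those of $\psi_n(W\cap F^{-k}(\gamma))$, and
\[
\size(\psi_n(D_W))\le\int_\gamma\sum_g|d(\psi_n\circ g)|
\le\sqrt{d_W}\int_\gamma\rho_W .
\]
By Minkowski's inequality, $\sum_W(\int_\gamma\rho_W)^2\le(\int_\gamma\rho_k)^2$.
Taking the infimum over $\gamma$ and using Corollary \ref{annulus}, we get
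\[
\sum_{W\text{ of order }k}\frac{\size(\psi_n(D_W))^2}{d_W}
\le C_A^2\|\rho_k\|_{n-k}^2
=C_A^2\int_{F^{-k}(A)}\lambda^{\min(\tau,n)-k}\,|d\psi_n|^2 .
\]
Here we used that $\tau>k$ and $\tau\circ F^k=\tau-k$ on $F^{-k}(A)$.

Now sum over $0\le k\le n$. At any given point, the exponents of $\lambda$ which
occur are distinct non-negative integers. All the sets $F^{-k}(A)$ lie in $X\sm T$,
whose image under $\psi_n$ has area at most $16\pi$ by \eqref{koebe}. The total is
thus at most $16\pi C_A^2/(1-\lambda)$.
\end{proof}

\section{Existence of a mating}

\begin{Def}
A chart $\psi$ is \emph{summable} if it is conformal on $\FF$ and, for every
window,
\[
\sum_W\frac{\size(\psi(D_W))^2}{d_W}<\infty,
\]
where the sum is over the pullbacks of all orders.
\end{Def}

\begin{Lem}\label{limit}
The sequence $\psi_n$ is equicontinuous, and each of its subsequential limits is a
summable chart.
\end{Lem}

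\begin{proof}
By \eqref{koebe} and the Maximum Principle, $|\psi_n|\le4$ off $\Delta$ and
$|\psi_n-1/b|\le6$ on $\Delta$. Since $\psi_n$ is conformal on $T_n$, Montel's
theorem gives equicontinuity at the points of $\FF$. It also shows that every limit
is holomorphic on $\FF$ and normalized at $o$.

Let $x\in J$ and $\varepsilon>0$. By Proposition \ref{diverge} some window serves
$x$; let $C$ be its constant in Proposition \ref{sum}. Choose finitely many
pullbacks $W$ with $x\in\inter D_W$ and $\sum1/d_W>C/\varepsilon^2$. Let $N$ be a
connected neighborhood of $x$ lying in all their cores. If $n$ exceeds their
orders, one of them has $\size(\psi_n(D_W))<\varepsilon$. Hence
$\diam\psi_n(N)\le2\varepsilon$. This proves equicontinuity at $x$.

Let $\psi$ be the uniform limit of a subsequence. Given $x\ne y$, choose disjoint
closed Jordan domains $E\ni x$ and $E'\ni y$ whose interiors both meet $\Delta$.
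Since $\psi$ is holomorphic and non-constant on $\Delta$, the spherical diameters
of $\psi_n(E)$ and $\psi_n(E')$ are bounded below along the subsequence. By
Corollary \ref{annulus}, so is the modulus of the annulus between them.
Teichm\"uller's modulus estimate \cite[Ch.~4]{Ah} then bounds their distance from
below, and so $\psi(x)\ne\psi(y)$. Thus $\psi$ is a continuous injection between
spheres, hence a homeomorphism.

Finally, a core is a finite union of continua, so its images under $\psi_n$ project
to unions of a bounded number of intervals, whose ends converge. Hence
$\size(\psi_n(D_W))\to\size(\psi(D_W))$ along the subsequence, and Proposition
\ref{sum} passes to the limit.
\end{proof}

\begin{Lem}\label{rigid}
There is at most one summable chart.
\end{Lem}

\begin{proof}
Let $\psi$ and $\tilde\psi$ be summable. Let $u,v$ be any two of the functions
$\Re\psi$, $\Im\psi$, $\Re\tilde\psi$, $\Im\tilde\psi$. For each window, the
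function
\[
\sum_W\frac1{d_W}\,\mathbf 1_{u(D_W)\times v(D_W)}
\]
is integrable on $\R^2$, by the Cauchy--Schwarz inequality. It is infinite at
$(u(x),v(x))$ whenever the window serves $x$. There are countably many windows, so
Proposition \ref{diverge} shows that
\begin{equation}\label{null}
\{(u(x),v(x)):x\in J\}\ \text{ has zero area.}
\end{equation}

The map $h=\tilde\psi\circ\psi^{-1}$ is a homeomorphism of $\C$, conformal off the
compact set $E=\psi(J)$. By \eqref{null}, $E$ has zero area. The integral of
$|h'|^2$ over a bounded subset of $\C\sm E$ is the area of its image, so it is
finite. By \eqref{null} and Fubini's theorem, almost every horizontal or vertical
line $\Lambda$ therefore has two properties: the sets $\Re h(E\cap\Lambda)$ and
$\Im h(E\cap\Lambda)$ have zero length, and $h'$ is integrable on bounded subsets
of $\Lambda\sm E$. For a segment $I$ of such a line, with ends $z$ and $w$, we get
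\[
|\Re h(z)-\Re h(w)|\le\operatorname{length}\bigl(\Re h(I)\bigr)\le\int_{I\sm E}|h'|,
\]
and likewise for $\Im h$.

So $h$ is absolutely continuous on almost every horizontal and vertical line. Its
partial derivatives are locally integrable and satisfy the Cauchy--Riemann
equations almost everywhere. By Weyl's lemma $h$ is entire. The normalization of
charts gives $h(z)=z+O(1/z)$ at infinity, so $h$ is the identity.
\end{proof}

By Lemmas \ref{limit} and \ref{rigid}, the whole sequence $\psi_n$ converges
uniformly to a summable chart $\psi$. As $\psi$ is a homeomorphism, the inverses
converge uniformly too. Hence the rational maps $R_n$ converge uniformly to
\[
R=\psi\circ F\circ\psi^{-1},
\]
which is therefore rational. The chart $\psi$ is conformal on the interior of
$K_\bas$, and $K_c$ has no interior. This proves:

\medskip
\noindent{\bf Main Theorem (existence).} {\it The map $R$ is a conformal mating of
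$f_c$ and $f_\bas$.}

\section{Uniqueness of the mating}

Let $\tilde R=\tilde\psi\circ F\circ\tilde\psi^{-1}$ be any conformal mating. After
a M\"obius change of coordinate, $\tilde\psi$ is a chart. Since $\tilde R$ is
rational, the pullback iteration which starts at $\psi_0=\tilde\psi$ is constant.
The starting chart was arbitrary in all of the above, so Lemma \ref{limit} shows
that $\tilde\psi$ is summable. By Lemma \ref{rigid}, $\tilde\psi=\psi$. This
proves:

\medskip
\noindent{\bf Main Theorem (uniqueness).} {\it Every conformal mating of $f_c$ and
$f_\bas$ is M\"obius conjugate to $R$.}

\end{document}
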